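\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\TP}{\mathrm{TP}_2}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Switching rooks on skew Ferrers boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rook configurations on a skew Ferrers board form an order ideal in
the Bruhat order. We turn this observation of Sj\"ostrand into a bound
on the spectral gap of the switch chain of Diaconis, Graham and Holmes,
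and of its Metropolis version for any nonnegative weight matrix with
nonnegative $2\times2$ minors. The relaxation time is always at most
$n^4/8$.

For boards, this lowers the mixing time bound of Dyer, Jerrum and
M\"uller from $O(n^7\log n)$ to $O(n^5\log n)$. It does not reach the
known lower bound of order $n^2\log n$. For the Mallows models based on
Spearman's footrule and Spearman's rank correlation, it shows that the
Metropolis algorithm has polynomial relaxation time uniformly in the
temperature. At each fixed temperature we determine the exact order,
which is $n^2$.
\end{abstract}

\maketitle

\section{Introduction}
Permutations with restricted positions turn up in several parts of
mathematics, and the skew Ferrers boards are a particularly popular kind
of restriction. In statistics they describe doubly truncated
data~\cite{dgh}. In graph theory they are the biadjacency matrices of
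the monotone graphs, also called bipartite permutation graphs. In
algebraic combinatorics, Sj\"ostrand~\cite{sjostrand} showed that their
rook configurations form order ideals in the Bruhat order, and found the
lower Bruhat intervals that arise in this way.

Given such a board, one would like to know three things.
\begin{enumerate}
\item Can the rook configurations be counted efficiently?
\item Can they be sampled efficiently?
\item How long does it take to sample one in the obvious way, by
repeatedly exchanging the columns of two random rooks?
\end{enumerate}
Liu and Meng~\cite{liumeng} recently proved that exact counting is
\#P-complete. The algorithm of Jerrum, Sinclair and Vigoda~\cite{jsv}
answers the second question for all boards. This paper is about the third.

The Markov chain in question is the \emph{switch chain} of Diaconis,
Graham and Holmes~\cite{dgh}, who conjectured that it converges rapidly
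when the rows of the board are intervals. Its eigenvalues on ordinary
Ferrers boards had been found by Hanlon~\cite{hanlon}.
Matthews~\cite{matthews} and Blumberg~\cite{blumberg} showed that the
conjecture fails for general interval restrictions, and Blumberg proved
a bound $r^{O(r)}n^4$ when the rows have length at most $r$. For skew
Ferrers boards of size $n$, Dyer, Jerrum and M\"uller~\cite{djm} obtained
the mixing time $O(n^7\log n)$ by canonical paths and the mountain
climbing problem. We know of no later improvement.

There is a parallel question for weighted permutations. A Mallows
model~\cite{mallows} gives $\sigma$ a probability proportional to
$\exp(-\beta\,d(\sigma,\id))$, where $d$ is a distance and $\beta$ is the
inverse temperature. The Metropolis algorithm has been analysed for the
Cayley distance~\cite{diaconishanlon} and for Kendall's
tau~\cite{bbhm,diaconisram}. For the two distances of Spearman,
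$\sum_i\abs{\sigma(i)-i}$ and $\sum_i(\sigma(i)-i)^2$,
Zhong~\cite{zhong} has studied a different sampler, hit and run. We know
of no earlier bound for the Metropolis algorithm in these two models
that holds at all temperatures.

We treat both questions with one inequality. It settles the polynomial
convergence of the Metropolis algorithm for Spearman's distances and the
order of its relaxation time at fixed temperature. For boards it removes
a factor $n^2$ from the bound in~\cite{djm}. We do not determine the
true mixing time for boards.

Our starting point is the order ideal property
from~\cite{sjostrand}: a switch that goes down in the Bruhat order is
never refused. We charge each switch to its lower end. The switches
charged to one configuration then form a flow among its rooks, directed
south-east, and the divergence of this flow controls the square of the
generator. Estimating a spectral gap by expanding the square of the
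generator is an old device, see Knabe~\cite{knabe} and Boudou, Caputo,
Dai Pra and Posta~\cite{bcdp}. The reduction to three particles at a
time is taken from Caputo~\cite{caputo}. On a skew board some triples
contribute with the wrong sign, and the flow is what pays for them.

Section~\ref{sec:chain} introduces the chain and
Section~\ref{sec:results} states the results. The main inequality is
proved in Section~\ref{sec:three}. We derive the gap estimates from it
in Section~\ref{sec:gap} and turn to the Mallows models in
Section~\ref{sec:mallows}. Section~\ref{sec:open} lists what remains
open.

\section{The switch chain}\label{sec:chain}
We identify $\sigma\in\fs_n$ with the rook configuration that has a rook
in row $i$ and column $\sigma(i)$ for every $i$. A \emph{skew Ferrers
board} is an $n\times n$ zero-one matrix whose $i$th row has its ones in
an interval $[a_i,b_i]$, where $a_1\le\dots\le a_n$ and
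$b_1\le\dots\le b_n$.

Call a nonnegative $n\times n$ matrix $A$ a \emph{$\TP$ matrix} if its
diagonal entries are positive and
\begin{equation}\label{eq:tp}
A_{i,l}\,A_{j,k}\le A_{i,k}\,A_{j,l}
\qquad\text{whenever $i<j$ and $k<l$.}
\end{equation}
Put
\[
\wt(\sigma)=\prod_{i=1}^nA_{i,\sigma(i)},\qquad
\mu(\sigma)=\frac{\wt(\sigma)}{\per A},\qquad
\Omega=\{\sigma:\mu(\sigma)>0\}.
\]
A skew Ferrers board satisfies~\eqref{eq:tp}. If it has a rook
configuration, then removing the inversions one switch at a time shows
that it contains the diagonal. It is then a $\TP$ matrix, and $\mu$ is
uniform on its rook configurations. Throughout we assume that $n\ge3$
and $\abs{\Omega}\ge2$.

For a pair of rows $e=(i,j)$ with $i<j$, let $\sigma^e$ be $\sigma$ with
the columns of the rooks in rows $i$ and $j$ exchanged. We call $e$
\emph{rising} for $\sigma$ if $\sigma(i)<\sigma(j)$, that is, if
$\sigma<\sigma^e$ in the Bruhat order. The set of rising pairs is
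denoted by $R(\sigma)$. Condition~\eqref{eq:tp} gives
\begin{equation}\label{eq:ideal}
\mu(\sigma^e)\le\mu(\sigma)\qquad\text{for all $e\in R(\sigma)$.}
\end{equation}
For boards this is the order ideal property
of~\cite[Prop.~4.1]{sjostrand}. In general it shows that $\id$ has the
largest weight, so that $\mu(\id)\ge1/n!$.

One step of the \emph{switch chain} $P$ goes as follows. Choose two rows
independently and uniformly. If they form a pair $e$, move from $\sigma$
to $\sigma^e$ with probability
\[
c_e(\sigma)=\min\{1,\ \mu(\sigma^e)/\mu(\sigma)\}.
\]
Otherwise stay at $\sigma$. This is the Metropolis algorithm based on
random transpositions, and on a board it is the chain
of~\cite{dgh,djm}. It is reversible with respect to $\mu$.
By~\eqref{eq:ideal} we have $c_e(\sigma)=1$ unless $e$ is rising, so the
chain is irreducible on $\Omega$.

Write $\nabla_ef(\sigma)=f(\sigma^e)-f(\sigma)$. Then $P=I-(2/n^2)L$,
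where
\[
Lf(\sigma)=-\sum_ec_e(\sigma)\,\nabla_ef(\sigma).
\]
Inner products and norms are taken in $\ell^2(\mu)$. Counting each
switch at its lower end, we get
\begin{equation}\label{eq:dirichlet}
\cE(f):=\langle f,Lf\rangle
=\sum_\sigma\sum_{e\in R(\sigma)}\mu(\sigma^e)\,(\nabla_ef(\sigma))^2 .
\end{equation}
Let $\gamma(A)$ be the smallest nonzero eigenvalue of $L$. It is the
largest constant such that $\gamma(A)\Var_\mu f\le\cE(f)$ for all $f$.
The \emph{relaxation time} of the chain is $n^2/(2\gamma(A))$.

\begin{lemma}\label{lm:mixing}
Suppose that $0<\gamma_0\le\min\{1,\gamma(A)\}$ and $0<\varepsilon<1$.
Then $P^t(\sigma,\cdot)$ is within total variation distance
$\varepsilon$ of $\mu$ as soon as
\[
t\ge\frac{n^2}{4\gamma_0}
\Bigl(\ln\frac1{\mu(\sigma)}+2\ln\frac1\varepsilon\Bigr).
\]
\end{lemma}
\begin{proof}
The chain stays put with probability at least $1/n$, so its eigenvalues
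are at least $-1+2/n$. Hence all eigenvalues other than $1$ have modulus
at most $\lambda=1-2\gamma_0/n^2$. By~\cite[Prop.~3]{diaconisstroock}
the distance after $t$ steps is at most
$\frac12\mu(\sigma)^{-1/2}\lambda^t$.
\end{proof}

\section{Results}\label{sec:results}
Our main theorem gives three lower bounds for the gap. The first depends
on $n$ alone. The other two use the parameters
\[
\delta(A)=\max_{1\le k<n}\frac{A_{k,k+1}\,A_{k+1,k}}{A_{k,k}\,A_{k+1,k+1}}
\qquad\text{and}\qquad
\Phi(A)=\max_{\sigma\in\Omega}\sum_{i=1}^n\abs{\sigma(i)-i}.
\]

\begin{theo}\label{th:gap}
For every $\TP$ matrix $A$ of size $n\times n$ the following holds.
\begin{enumerate}
\item $\gamma(A)\ge4\sin^2\bigl(\pi/(2n)\bigr)\ge4/n^2$.
\item $\gamma(A)\ge1-\delta(A)$.
\item $\gamma(A)\ge2\big/\bigl(\mathrm{e}\,(\Phi(A)+2)\bigr)$.
\end{enumerate}
In particular, the relaxation time of the switch chain is at most
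$n^4/8$.
\end{theo}

\begin{coro}\label{co:boards}
Let $0<\varepsilon<1$.
\begin{enumerate}
\item On any skew Ferrers board, and from any starting configuration,
the switch chain is within $\varepsilon$ of the uniform distribution
after
\[
\tfrac1{16}\,n^4\bigl(n\ln n+2\ln(1/\varepsilon)\bigr)
\]
steps.
\item If no row of the board has more than $r$ ones, then
\[
\tfrac{\mathrm{e}}{8}\,r\,n^3\bigl(n\ln r+2\ln(1/\varepsilon)\bigr)
\]
steps suffice.
\item For an arbitrary $\TP$ matrix, the number of steps in part (1)
brings the chain within $\varepsilon$ of $\mu$ if it is started at
$\id$.
\end{enumerate}
\end{coro}
\begin{proof}
For parts (1) and (3), apply Lemma~\ref{lm:mixing} with $\gamma_0=4/n^2$.
In both cases the starting point has probability at least $1/n!$. In
part (2), row $i$ is an interval containing $i$, so $\Phi(A)\le n(r-1)$
and $\abs{\Omega}\le r^n$. Hence we may take $\gamma_0=2/(\mathrm{e}rn)$.
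\end{proof}

\begin{remark}
Part (1) should be compared with the bound $O(n^7\log n)$ of~\cite{djm}.
Part (2) replaces the factor $r^{O(r)}$ of~\cite{blumberg} by
$O(r\log r)$ in the case of skew boards. The bound in part (3) does not
depend on the size of the weights.
\end{remark}

Sj\"ostrand's theorem~\cite[Th.~3.1]{sjostrand} says that a lower Bruhat
interval $[\id,w]$ consists of the rook configurations on the smallest
skew Ferrers board covering $w$ exactly when $w$ avoids 4231, 35142,
42513 and 351624. In that case $L$ is the Laplacian of the undirected
Bruhat graph of the interval, which gives the following.

\begin{coro}
If $w\in\fs_n$ avoids these four patterns and $w\ne\id$, then the Bruhat
graph of $[\id,w]$ has algebraic connectivity at least
$4\sin^2(\pi/(2n))$.
\end{coro}

For the Mallows models we also have an upper bound on the gap. The
exponents $\alpha=1$ and $\alpha=2$ below correspond to Spearman's
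footrule and Spearman's rank correlation.

\begin{theo}\label{th:mallows}
Let $\alpha\ge1$ and $\beta>0$, and let $\mu(\sigma)$ be proportional to
$\exp\bigl(-\beta\sum_i\abs{\sigma(i)-i}^\alpha\bigr)$. Then the gap
$\gamma$ of $L$ satisfies
\[
\max\{1-\mathrm{e}^{-2\beta},\ 4/n^2\}\le\gamma\le\coth\beta .
\]
Thus the Metropolis algorithm has relaxation time $\Theta(n^2)$ for each
fixed $\beta$. Started at $\id$, it mixes in $O(n^5\log n)$ steps,
uniformly in $\alpha$ and $\beta$.
\end{theo}

\section{Three rooks at a time}\label{sec:three}
In this section all entries of $A$ are assumed to be positive, so that
$\Omega=\fs_n$. Zeros will be restored by a limit in the next section.

Fix a function $f\colon\fs_n\to\mathbb{R}$. In a configuration $\sigma$,
let each rising pair $e=(i,j)$ carry the amount
\[
\phi_\sigma(e)=c_e(\sigma)\,\abs{\nabla_ef(\sigma)}
\]
from row $i$ to row $j$. The net outflow from row $i$ is
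\[
\psi_\sigma(i)=\sum_{j:\,(i,j)\in R(\sigma)}\phi_\sigma(i,j)
-\sum_{h:\,(h,i)\in R(\sigma)}\phi_\sigma(h,i).
\]
We also count the rooks beyond the two empty corners of the rectangle
spanned by a rising pair $e=(i,j)$:
\[
N_e(\sigma)=\abs{\{k<i:\sigma(k)>\sigma(j)\}}
+\abs{\{k>j:\sigma(k)<\sigma(i)\}}.
\]

\begin{prop}\label{pr:main}
If $A$ is a $\TP$ matrix with positive entries, then
\[
\norm{Lf}^2\ge\sum_\sigma\mu(\sigma)\Bigl(\sum_{i=1}^n\psi_\sigma(i)^2
+\sum_{e\in R(\sigma)}c_e\,(1-c_e+N_e)\,(\nabla_ef)^2\Bigr),
\]
where $c_e$, $N_e$ and $\nabla_ef$ are evaluated at $\sigma$.
\end{prop}

Both sides will be split into contributions from triples of rows. Fix
three rows, and fix the rooks in all other rows. Six configurations
remain, and we call the set of these a \emph{three-rook system}. We
number its three rows $1,2,3$ and name its members by their patterns
$123$, $213$, $132$, $231$, $312$, $321$. Define
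\begin{align*}
Q&=\sum_\sigma\mu(\sigma)\sum_{e\ne e'}
c_e\,c_{e'}\,\nabla_ef\;\nabla_{e'}f,\\
X&=\sum_\sigma\mu(\sigma)\sum_{\substack{e\ne e'\\ e,e'\in R(\sigma)}}
\pm\,\phi_\sigma(e)\,\phi_\sigma(e'),\\
Y&=\mu(321)\Bigl(\bigl(f(321)-f(231)\bigr)^2
+\bigl(f(321)-f(312)\bigr)^2\Bigr).
\end{align*}
Here $\sigma$ runs over the six members, and the inner sums are over
ordered choices of two pairs among the three rows. The sign in $X$ is
minus if $\{e,e'\}=\{(1,2),(2,3)\}$ and plus otherwise. This is the sign
with which the product occurs in $\psi_\sigma(i)^2$, where $i$ is the
common row of $e$ and $e'$.

\begin{lemma}\label{lm:three}
Every three-rook system satisfies $Q\ge X+Y$.
\end{lemma}
\begin{proof}
Let $B$ be the $3\times3$ submatrix of $A$ on which the three rooks
move. By~\eqref{eq:tp}, the four numbers
\[
p=\frac{B_{12}B_{21}}{B_{11}B_{22}},\qquad
q=\frac{B_{23}B_{32}}{B_{22}B_{33}},\qquad
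s=\frac{B_{13}B_{22}}{B_{12}B_{23}},\qquad
t=\frac{B_{22}B_{31}}{B_{21}B_{32}}
\]
lie in $(0,1]$. The six weights are as follows.
\[
\begin{array}{c|cccccc}
\sigma&123&213&132&231&312&321\\
\hline
\mu(\sigma)/\mu(123)&1&p&q&pqt&pqs&pqst
\end{array}
\]
There are nine switches, and we name the increase of $f$ along each:
\begin{align*}
a&=f(213)-f(123),& b&=f(132)-f(123),& c&=f(321)-f(123),\\
u_1&=f(231)-f(213),& v_1&=f(231)-f(132),& z_1&=f(321)-f(231),\\
u_2&=f(312)-f(213),& v_2&=f(312)-f(132),& z_2&=f(321)-f(312).
\end{align*}
Put $m=pq\,\mu(123)$. Going through the six configurations, we find
\begin{align*}
\frac{Q}{2m}={}&ab+pst\,ac+qst\,bc &&\text{(from $123$)}\\
&-t\,au_1-s\,au_2+qst\,u_1u_2 &&\text{(from $213$)}\\
&-t\,bv_1-s\,bv_2+pst\,v_1v_2 &&\text{(from $132$)}\\
&+t\,u_1v_1-st\,(u_1+v_1)z_1 &&\text{(from $231$)}\\
&+s\,u_2v_2-st\,(u_2+v_2)z_2 &&\text{(from $312$)}\\
&+st\,(cz_1+cz_2+z_1z_2) &&\text{(from $321$).}
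\end{align*}
Only $123$, $213$ and $132$ have more than one rising pair, and we get
\begin{align*}
\frac{X}{2m}&=-\abs{ab}+pst\,\bigl(\abs{ac}+\abs{v_1v_2}\bigr)
+qst\,\bigl(\abs{bc}+\abs{u_1u_2}\bigr),\\
\frac{Y}{m}&=st\,(z_1^2+z_2^2).
\end{align*}

Keep $f$ fixed and regard $\Delta=(Q-X-Y)/m$ as a polynomial in
$(p,q,s,t)\in[0,1]^4$. The coefficient of $p$ is
\[
2st\,\bigl(ac-\abs{ac}+v_1v_2-\abs{v_1v_2}\bigr)\le0,
\]
and likewise for $q$. So we may assume that $p=q=1$. What remains is
affine in $s$ and affine in $t$, so it is enough to consider
$s,t\in\{0,1\}$. These four cases are the skew Ferrers boards
\[
\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},\quad
\begin{pmatrix}1&1&0\\1&1&1\\1&1&1\end{pmatrix},\quad
\begin{pmatrix}1&1&1\\1&1&1\\0&1&1\end{pmatrix},\quad
\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}.
\]

If $s=t=0$, then $\Delta=2(ab+\abs{ab})\ge0$.

If $s=0$ and $t=1$, then $\Delta=2(a-v_1)(b-u_1)+2\abs{ab}$. The first
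product is a square, because $a+u_1=b+v_1$. The case $s=1$, $t=0$ is the
same with $u_2$ and $v_2$ in place of $u_1$ and $v_1$.

Finally let $s=t=1$, and let $E$ be the sum of the squares of the nine
increments. The nine switches form the graph $K_{3,3}$. If $L_0$ is its
Laplacian, then
\[
Q/m=\sum_\sigma\bigl(L_0f(\sigma)\bigr)^2-2E .
\]
The nonzero eigenvalues of $L_0$ are $3$ and $6$, so the sum is at least
$3E$ and $Q/m\ge E$. Consequently
\begin{align*}
\Delta&\ge E-(X+Y)/m\\
&=\bigl(\abs a+\abs b-\abs c\bigr)^2
+\bigl(\abs{u_1}-\abs{u_2}\bigr)^2
+\bigl(\abs{v_1}-\abs{v_2}\bigr)^2\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
We expand
\[
\norm{Lf}^2=\sum_\sigma\mu(\sigma)\sum_{e,e'}
c_e\,c_{e'}\,\nabla_ef\;\nabla_{e'}f
\]
and sort the terms by the number of rows that $e$ and $e'$ have in
common.

\emph{Two common rows.} Let $e$ be rising for $\sigma$. The switch
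between $\sigma$ and $\sigma^e$ contributes
$\mu(\sigma)c_e^2(\nabla_ef)^2$ at its lower end and
$\mu(\sigma^e)(\nabla_ef)^2=\mu(\sigma)c_e(\nabla_ef)^2$ at its upper
end. These terms therefore add up to
\begin{equation}\label{eq:diag}
\sum_\sigma\mu(\sigma)\sum_{e\in R(\sigma)}c_e(1+c_e)(\nabla_ef)^2 .
\end{equation}

\emph{No common row.} The switches $e$ and $e'$ commute, and neither
changes the acceptance probability of the other. Group the
configurations into fours $\sigma$, $\sigma^e$, $\sigma^{e'}$,
$\sigma^{ee'}$, where both pairs are rising for $\sigma$. At all four of
them, $\mu c_ec_{e'}$ has the same value $\mu(\sigma^{ee'})$. So they
contribute
\[
\mu(\sigma^{ee'})\,
\bigl(f(\sigma)-f(\sigma^e)-f(\sigma^{e'})+f(\sigma^{ee'})\bigr)^2\ge0 .
\]

\emph{One common row.} Each such term belongs to exactly one three-rook
system, so their total is $\sum Q$, summed over all systems. By
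Lemma~\ref{lm:three} this is at least $\sum X+\sum Y$.

Expanding $\sum_i\psi_\sigma(i)^2$ gives each $\phi_\sigma(e)^2$ twice,
once at each end of $e$, together with the signed products that make up
$X$. Hence
\begin{equation}\label{eq:X}
\sum X=\sum_\sigma\mu(\sigma)\Bigl(\sum_{i=1}^n\psi_\sigma(i)^2
-2\sum_{e\in R(\sigma)}c_e^2(\nabla_ef)^2\Bigr).
\end{equation}
A third rook is counted by $N_e(\sigma)$ precisely when it forms the
pattern $312$ or $231$ with the rising pair $e$. In both cases
$\sigma^e$ has the pattern $321$. Hence
\begin{equation}\label{eq:Y}
\sum Y=\sum_\sigma\mu(\sigma)\sum_{e\in R(\sigma)}
c_e\,N_e\,(\nabla_ef)^2 .
\end{equation}
Adding \eqref{eq:diag}, \eqref{eq:X} and \eqref{eq:Y} gives the
proposition.
\end{proof}

\begin{remark}
The tridiagonal board is the only one of the four on which $Q$ can be
negative. There the two rising switches of $123$ exclude each other. In
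the flow they enter and leave the middle rook, so their product occurs
in $\psi_\sigma(2)^2$ with a minus sign. This is how that case is paid
for.
\end{remark}

\section{The spectral gap}\label{sec:gap}
\begin{proof}[Proof of Theorem~\ref{th:gap}]
We first reduce parts (1) and (2) to matrices with positive entries. For
$0<\eta<1$, let $G$ be the matrix with entries $\eta^{(i-j)^2}$. It
satisfies~\eqref{eq:tp}. By the Cauchy--Binet formula, $GAG$ is a $\TP$
matrix, and all its entries are positive. It tends to $A$ as $\eta\to0$.

For a fixed function $f$ on $\fs_n$, the variance, the
expression~\eqref{eq:dirichlet} and the number $\delta$ all depend
continuously on the matrix. In the limit, \eqref{eq:dirichlet} involves
only switches inside $\Omega$, by~\eqref{eq:ideal}. So the inequalities
$\gamma_0\Var_\mu f\le\cE(f)$ asserted in (1) and (2) pass to the limit.

Assume, then, that $A$ is positive. To prove $\gamma(A)\ge\gamma_0$ it
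suffices to show that
\begin{equation}\label{eq:goal}
\norm{Lf}^2\ge\gamma_0\,\cE(f)
=\gamma_0\sum_\sigma\mu(\sigma)\sum_{e\in R(\sigma)}c_e(\nabla_ef)^2
\end{equation}
for all $f$, since we may take $f$ to be an eigenfunction.

\smallskip
\emph{Part (1).} Put $\kappa=4\sin^2(\pi/(2n))$. Then
$4/n^2\le\kappa\le1$, as $n\ge3$. Fix $\sigma$, and for $0\le k\le n$
let
\[
F_k=\sum_{\substack{(i,j)\in R(\sigma)\\ i\le k<j}}\phi_\sigma(i,j)
\]
be the total flow from the first $k$ rows to the others. We have
$F_0=F_n=0$ and $F_k-F_{k-1}=\psi_\sigma(k)$. The smallest eigenvalue of
the second difference operator on $\{0,\dots,n\}$ with zero boundary
values is $\kappa$, so
\[
\sum_{k=1}^n\psi_\sigma(k)^2\ge\kappa\sum_{k=1}^{n-1}F_k^2
\ge\kappa\sum_{e\in R(\sigma)}\phi_\sigma(e)^2
=\kappa\sum_{e\in R(\sigma)}c_e^2(\nabla_ef)^2 .
\]
The second inequality holds because the flow is nonnegative and each
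rising pair occurs in at least one $F_k$. Insert this in
Proposition~\ref{pr:main}. Since $\kappa c_e+1-c_e\ge\kappa$, we
obtain~\eqref{eq:goal} with $\gamma_0=\kappa$.

\smallskip
\emph{Part (2).} This time we discard the terms $\psi_\sigma(i)^2$ and
show that $1-c_e+N_e\ge1-\delta(A)$ for every rising pair $e=(i,j)$.
Write $k=\sigma(i)$ and $l=\sigma(j)$.

Suppose first that $\max\{i,k\}<\min\{j,l\}$. The ratio
$c_e=A_{i,l}A_{j,k}/(A_{i,k}A_{j,l})$ is the product of the
corresponding ratios of all contiguous $2\times2$ blocks in the
rectangle $[i,j]\times[k,l]$. Each factor is at most $1$, and one of the
blocks lies on the main diagonal. So $c_e\le\delta(A)$.

Otherwise $k\ge j$ or $i\ge l$. If $k\ge j$, there are at least $j-1$
rooks to the left of column $k$. At most $j-2$ of them are in the first
$j$ rows, so one is below row $j$, and $N_e\ge1$. If $i\ge l$, there are
at least $l-1$ rooks above row $i$. At most $l-2$ of them are in the
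first $l$ columns, and again $N_e\ge1$. This proves~\eqref{eq:goal} with
$\gamma_0=1-\delta(A)$.

\smallskip
\emph{Part (3).} Now let $A$ be any $\TP$ matrix and write
$\Phi=\Phi(A)$. We perturb the weights in the manner of Holley and
Stroock~\cite{holleystroock}. For $0<\theta<1$, put
$A'_{i,j}=\theta^{\abs{i-j}}A_{i,j}$. The matrix $(\theta^{\abs{i-j}})$
satisfies~\eqref{eq:tp}, so $A'$ is a $\TP$ matrix. Moreover
$\delta(A')\le\theta^2$, and the new weights satisfy
\[
\theta^\Phi\wt(\sigma)\le\wt'(\sigma)\le\wt(\sigma).
\]
Applying part (2) to $A'$, we get
\begin{align*}
\theta^\Phi\min_{x\in\mathbb{R}}\sum_\sigma\wt(\sigma)(f(\sigma)-x)^2
&\le\min_{x\in\mathbb{R}}\sum_\sigma\wt'(\sigma)(f(\sigma)-x)^2\\
&\le\frac1{1-\theta^2}\sum_\sigma\sum_{e\in R(\sigma)}
\wt'(\sigma^e)(\nabla_ef)^2\\
&\le\frac{\per A}{1-\theta^2}\,\cE(f).
\end{align*}
Thus $\gamma(A)\ge\theta^\Phi(1-\theta^2)$. The choice
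$\theta^2=\Phi/(\Phi+2)$ gives
\[
\gamma(A)\ge\Bigl(1+\frac2\Phi\Bigr)^{-\Phi/2}\frac2{\Phi+2}
\ge\frac2{\mathrm{e}\,(\Phi+2)} .\qedhere
\]
\end{proof}

\section{Mallows models}\label{sec:mallows}
For the upper bound we only need to watch the corner square.

\begin{lemma}\label{lm:upper}
Let $A$ be a $\TP$ matrix, and let $m$ be the probability under $\mu$
that $\sigma(1)=1$. If $m<1$, then
\[
\gamma(A)\le\frac1m
=1+\frac1m\sum_{\sigma:\,\sigma(1)=1}\mu(\sigma)
\sum_{j=2}^nc_{(1,j)}(\sigma).
\]
\end{lemma}
\begin{proof}
A configuration with $\sigma(1)\ne1$ has exactly one switch that puts a
rook in the corner $(1,1)$, and this switch goes down in the Bruhat
order. Hence the double sum equals $1-m$, which gives the identity. For
the same reason, the indicator $f$ of the event $\sigma(1)=1$ has
$\cE(f)=1-m$. Its variance is $m(1-m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mallows}]
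The model is given by $A_{i,j}=\exp(-\beta\abs{i-j}^\alpha)$. This is a
$\TP$ matrix because $x\mapsto\abs x^\alpha$ is convex, and
$\delta(A)=\mathrm{e}^{-2\beta}$. So the lower bound follows from
Theorem~\ref{th:gap}, and the mixing time from
Corollary~\ref{co:boards}.

Suppose that $\sigma(1)=1$ and $j\ge2$, and put $x=j-1$ and
$y=\sigma(j)-1$. Consecutive values of $k\mapsto k^\alpha$ on the
nonnegative integers differ by at least $1$, so
\[
c_{(1,j)}(\sigma)
=\exp\bigl(-\beta(x^\alpha+y^\alpha-\abs{x-y}^\alpha)\bigr)
\le\exp\bigl(-2\beta\min\{x,y\}\bigr).
\]
As $j$ varies, $\min\{x,y\}$ takes each positive value at most twice.
Lemma~\ref{lm:upper} now yields
\[
\gamma\le1+2\sum_{k\ge1}\mathrm{e}^{-2\beta k}=\coth\beta .\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}
A board made of $n/2$ blocks of size $2\times2$ along the diagonal has
relaxation time of order $n^2$. By the coupon collector argument, its
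mixing time is of order $n^2\log n$. Our general upper bounds are still
some way from these values, and we end with the questions this leaves.
\begin{itemize}
\item
Is $\gamma(A)$ bounded below by an absolute constant for all $\TP$
matrices? Proposition~\ref{pr:main} shows that for boards the only
difficulty comes from rising pairs with $N_e=0$. Our proof makes no use
of the squares contributed by disjoint pairs.
\item
Does the switch chain mix in $O(n^2\log n)$ steps on every skew Ferrers
board? A modified logarithmic Sobolev inequality with an absolute
constant would be enough.
\item
What is the order of the gap in the Mallows models when $\beta$ tends to
zero with $n$? The two bounds of Theorem~\ref{th:mallows} are then far
apart.
\item
Does the Bruhat graph of every lower interval $[\id,w]$ have an inverse
polynomial spectral gap? If $w$ contains one of the four patterns, two
disjoint switches may exclude each other, and the proof of
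Proposition~\ref{pr:main} no longer applies.
\end{itemize}

\end{document}
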